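\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Comm}{{\rm Comm}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CHL}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title[Commensurability of CHL lattices]{Commensurability classes and
commensurators of Couwenberg-Heckman-Looijenga lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine all commensurability relations between the exceptional
Couwenberg-Heckman-Looijenga lattices in $PU(n,1)$, $n\geq 3$, and all
their commensurability relations with Deligne-Mostow lattices. There
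are sixteen classes, and seven of them contain no Deligne-Mostow
lattice. We also prove that the non-arithmetic lattices in $PU(3,1)$
of Deraux and of Deligne-Mostow are equal to their commensurators.
\end{abstract}

\maketitle

\section{Introduction}

Few lattices in $PU(n,1)$, $n\geq 3$, come with an explicit
description of the quotient of complex hyperbolic space $H^n_\C$. The
classical examples are the hypergeometric monodromy groups of Deligne
and Mostow~\cite{dm},~\cite{mostow86}. Couwenberg, Heckman and
Looijenga~\cite{chl} extended that construction by attaching lattices
$\CHL(G,p)$ or $\CHL(G,p,q)$ to finite complex reflection groups $G$.
These lattices are generated by complex reflections of order $p$, or
of orders $p$ and $q$. For $n\geq 3$, the Shephard-Todd groups
$G_{28},\dots,G_{31}$ and $G_{33},\dots,G_{37}$ give 23 lattices,
which we call the \emph{exceptional CHL lattices}. The other
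reflection groups lead back to Deligne-Mostow lattices.

It is natural to ask how many of these 23 lattices are new up to
commensurability, a word which we always understand up to conjugation
in $PU(n,1)$. Deraux~\cite{deraux} proved that all of them are
arithmetic except for $\CHL(G_{29},3)$. He also proved that this last
group is not commensurable to any Deligne-Mostow lattice, by comparing
its cusp with the cusp of $\CHL(B_4,3,4)$, the non-arithmetic
Deligne-Mostow lattice with weights $(3,3,3,3,5,7)/12$ and symmetry
group $S_4$. For the other 22 lattices, the invariants recorded
in~\cite{deraux} are cocompactness and the adjoint trace field.
Covolumes in dimension three were computed in~\cite{derauxvol}. More
recently, Yu~\cite{yu} obtained a new non-arithmetic lattice in
$PU(2,1)$ from a mirror of $\CHL(G_{29},3)$.

The commensurability classification of the Deligne-Mostow lattices
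themselves was completed by Yu and Zheng~\cite{yz}, after work of
Sauter, Deligne-Mostow, Kappes-M\"oller and McMullen. Yu and
Zhong~\cite{yzhong} then compared these lattices with the monodromy
groups of Ghazouani and Pirio. Our first result gives the complete
answer for the CHL lattices.

\begin{thm}\label{thm:classes}
The 23 exceptional CHL lattices in $PU(n,1)$, $n\geq 3$, form exactly
16 commensurability classes, given by the rows of
Table~\ref{tab:classes}. Exactly seven classes contain no
Deligne-Mostow lattice, namely those of
$$
\CHL(G_{28},4,4),\quad \CHL(G_{29},3),\quad \CHL(G_{30},3),\quad
\CHL(G_{30},5),\quad \CHL(G_{31},3)
$$
in $PU(3,1)$, that of $\CHL(G_{35},4)$ in $PU(5,1)$, and that of
$\CHL(G_{37},3)$ in $PU(7,1)$.
\end{thm}

The classes of $\CHL(G_{30},3)$ and $\CHL(G_{30},5)$ are cocompact,
and the second one also contains $\CHL(G_{31},5)$.

For the non-arithmetic classes we can say more. By a theorem of
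Margulis~\cite{margulis}, the commensurator $\Comm(\Gamma)$ of a
non-arithmetic lattice $\Gamma\subset PU(n,1)$ is itself a lattice.
The commensurability class of $\Gamma$ then consists of the conjugates
of the finite index subgroups of $\Comm(\Gamma)$, so the following
result describes both classes completely.

\begin{thm}\label{thm:max}
Let $\Gamma$ be $\CHL(G_{29},3)$ or $\CHL(B_4,3,4)$. Then $\Gamma$ is
equal to its commensurator in $PU(3,1)$. In particular, $\Gamma$ is a
maximal discrete subgroup of $PU(3,1)$, and every lattice
commensurable to $\Gamma$ is conjugate to a subgroup of $\Gamma$.
\end{thm}

This contains Deraux's incommensurability theorem. Indeed, if the two
groups were commensurable they would be conjugate, whereas the linear
parts of their cusp groups have orders 72 and 96.

The orbifold Euler characteristics of the two quotients are
$-323/12960$ and $-31/3456$ respectively~\cite{derauxvol}. These
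fractions are in lowest terms, so we obtain the following.

\begin{cor}
Let $\Lambda\subset PU(3,1)$ be a torsion-free lattice. The Euler
characteristic of $\Lambda\backslash H^3_\C$ is divisible by $323$ if
$\Lambda$ is commensurable to $\CHL(G_{29},3)$, and by $31$ if
$\Lambda$ is commensurable to $\CHL(B_4,3,4)$.
\end{cor}

A lattice that is missing from the Deligne-Mostow list may still be
found inside a Deligne-Mostow quotient of larger dimension. We say
that a lattice $\Gamma\subset PU(n,1)$ \emph{occurs in} a lattice
$\Lambda\subset PU(m,1)$, $m\geq n$, if the stabilizer in $\Lambda$ of
some totally geodesic $H^n_\C\subset H^m_\C$ acts on it as a lattice
commensurable to $\Gamma$.

\begin{thm}\label{thm:subballs}
The lattices $\CHL(G_{29},3)$ and $\CHL(G_{35},4)$ do not occur in any
Deligne-Mostow lattice, of any dimension. Each of the other 21
exceptional CHL lattices occurs in a Deligne-Mostow lattice.
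\end{thm}

We stress that these results add no new non-arithmetic
commensurability class. In particular, they do not decide whether
$PU(n,1)$ contains a non-arithmetic lattice for some $n\geq 4$.

Our starting point is the list of explicit generators and Hermitian
forms in~\cite{deraux}. Theorem~\ref{thm:classes} is proved by
computing determinants modulo norms, which is the method used by Yu
and Zheng~\cite{yz}. For Theorem~\ref{thm:max}, we control a lattice
containing $\Gamma$ through its cusp group. This idea appears in
section~7 of~\cite{dpp2}, where a geometric estimate at the cusp gives
an upper bound for the index. We replace the estimate by an
integrality argument, which gives the exact answer. It has two steps:
\begin{enumerate}
\item the generators of $\Gamma$ generate the full matrix ring over
  $\Z[\zeta_{12}]$, and this forces the commensurator to consist of
  integral matrices;
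\item the cusp group of $\Gamma$ is not properly contained in any
  discrete integral cusp group.
\end{enumerate}

\section{Basic facts about Hermitian forms}\label{sec:basics}

We write $\zeta_d=e^{2\pi i/d}$, $\omega=\zeta_3$ and
$\varphi=\frac{1+\sqrt5}{2}$. Hermitian inner products are linear in
the first variable. The complex reflection with polar vector $e$ and
multiplier $z$ is
\begin{equation}\label{eq:refl}
  R_{e,z}(x)=x+(z-1)\frac{\langle x,e\rangle}{\langle e,e\rangle}e.
\end{equation}

\subsection{Arithmetic lattices}

Let $F\subset\C$ be a CM field and let $K=F\cap\R$. We call a
Hermitian form $H$ on $F^{n+1}$ \emph{admissible} if it has signature
$(n,1)$ and is positive definite at every other real place of $K$. The
group $PU(H,\Oc_F)$ is then an arithmetic lattice. A form which is
definite of either sign at the other places becomes admissible after
multiplication by a suitable positive element of $K$.

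For $x,y\in K^*$, we write $x\equiv y$ if $x/y=|u|^2$ for some
$u\in F^*$. Squares of elements of $K^*$ are norms, so for $n$ odd the
class of
$$
  \delta(H)=-\det H
$$
depends neither on the $F$-basis nor on the scaling of $H$. If a prime
of $K$ remains prime in $F$, then equivalent elements have valuations
of the same parity at that prime.

Landherr's theorem states that two non-degenerate Hermitian forms over
$F$ are isometric if and only if they have the same rank, the same
signature at each real place of $K$, and equivalent determinants (see
chapter~10 of~\cite{scharlau}). It gives the following standard
criterion, see also~\cite{yz}.

\begin{prop}\label{prop:criterion}
Let $H$ and $H'$ be admissible forms of rank $n+1\geq 3$ over $F$ and
$F'$. For $n$ even, the corresponding lattices are commensurable if
and only if $F=F'$. For $n$ odd, they are commensurable if and only if
$F=F'$ and $\delta(H)\equiv\delta(H')$.
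\end{prop}

\begin{proof}
Commensurable lattices have the same adjoint trace field $K$, and
their ambient groups $PU(H)$, $PU(H')$ are isomorphic over $K$. In
rank at least three, this means that $F=F'$ and that $H'$ is similar
to $H$ or to $\overline H$ (see chapter~2 of~\cite{pr}). So the
conditions are necessary.

Conversely, suppose that they hold. The number $c=\det H/\det H'$ is
totally positive. By Landherr's theorem, $H$ is isometric to $H'$ if
$n$ is odd, and to $cH'$ if $n$ is even.
\end{proof}

\begin{prop}\label{prop:embed}
Let $H$ and $H'$ be admissible forms over $F$, with $H'$ of larger
rank. Then $H$ is isometric to the restriction of $H'$ to an
$F$-subspace. In particular, $PU(H,\Oc_F)$ occurs in $PU(H',\Oc_F)$.
\end{prop}

\begin{proof}
The number $c=\det H'/\det H$ is totally positive, so by Landherr's
theorem $H'$ is isometric to $H\oplus{\rm diag}(1,\dots,1,c)$.
\end{proof}

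\subsection{The Deligne-Mostow lattices}\label{sec:dm}

Let $\mu=(\mu_1,\dots,\mu_{n+3})$, $n\geq3$, consist of rational
numbers in $(0,1)$ with sum 2 and least common denominator $d$. We
will use the following facts about the monodromy group
$\Gamma_\mu\subset PU(n,1)$, for which we refer
to~\cite{dm},~\cite{mostow86},~\cite{mostow88} and the tables
in~\cite{yz}.
\begin{itemize}
\item The group $\Gamma_\mu$ is defined over $\Z[\zeta_d]$, and its
  adjoint trace field is $\Q(\cos\frac{2\pi}{d})$.
\item It is a lattice provided that, whenever $j\neq k$ and
  $\mu_j+\mu_k<1$, the number $(1-\mu_j-\mu_k)^{-1}$ is an integer, or
  a half-integer if $\mu_j=\mu_k$.
\item The only non-arithmetic lattice $\Gamma_\mu$ with $n\geq 3$ has
  $\mu=(3,3,3,3,5,7)/12$.
\item If $\Gamma_\mu$ is a lattice and $n\geq 6$, then $d=6$ and
  $n\leq 9$.
\end{itemize}
Hence an arithmetic lattice $\Gamma_\mu$ is commensurable to the
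lattice of an admissible form $H_\mu$ over $\Q(\zeta_d)$. Its
determinant is known (see~\cite{yz}); we recall the computation.

\begin{prop}\label{prop:dmdet}
If $n$ is odd, then $\delta(H_\mu)\equiv\prod_{j=1}^{n+3}2\sin\pi\mu_j$.
This product is a unit at every prime that does not divide $d$.
\end{prop}

\begin{proof}
The intersection form on twisted homology is skew-Hermitian and
defined over $\Q(\zeta_d)$. In the basis of $n+1$ arcs joining
consecutive punctures, its matrix is $\pm\frac i2S$, where $S$ is
Hermitian and tridiagonal, with
$$
  S_{j,j}=\cot\pi\mu_j+\cot\pi\mu_{j+1},\qquad
  |S_{j,j+1}|=\frac{1}{\sin\pi\mu_{j+1}}.
$$
Induction on the size of the matrix gives
$$
  \det S=\frac{\sin\pi(\mu_1+\dots+\mu_{n+2})}{\prod_{j=1}^{n+2}\sin\pi\mu_j}
        =-\frac{\sin^2\pi\mu_{n+3}}{\prod_{j=1}^{n+3}\sin\pi\mu_j}.
$$
We have $H_\mu=\frac{|\theta|}{2}S$ for a purely imaginary
$\theta\in\Q(\zeta_d)$. Since $n+1$ is even, the numbers
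$|\theta|^{n+1}$, $2^{n+1}$ and $2^{n+3}$ are norms. Both claims now
follow from the identity $2\sin\pi\mu_j=|1-e^{2\pi i\mu_j}|$.
\end{proof}

\section{Explicit determinants and commensurability}\label{sec:dets}

We go through the Hermitian forms in section~5 of~\cite{deraux}. It is
proved there that each exceptional CHL lattice other than
$\CHL(G_{29},3)$ is an arithmetic lattice for that form, over the
field $F$ indicated in Table~\ref{tab:classes}.

The forms are written in a basis of polar vectors $e_j$ with
$\langle e_j,e_j\rangle=1$. Commuting generators have orthogonal polar
vectors. If two generators of order $p$ satisfy a braid relation of
length three, then $|\langle e_j,e_k\rangle|^2$ is equal to
$a_p=1/(4\sin^2\frac\pi p)$. We have
$$
a_2=\tfrac14,\quad a_3=\tfrac13,\quad a_4=\tfrac12,\quad
a_5=\tfrac{\varphi}{\sqrt5},\quad a_6=1,\quad
a_8=\tfrac{2+\sqrt2}{2},\quad a_{12}=2+\sqrt3.
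$$
When the diagram is a path with four vertices, and the three
consecutive inner products have squared moduli $a,b,c$, we get
\begin{equation}\label{eq:path}
  \delta=b-(1-a)(1-c).
\end{equation}

\subsection{Lattices derived from $G_{28}$}

Here $F=\Q(\zeta_p,\zeta_q)$, and~\eqref{eq:path} applies with
$a=a_p$, $c=a_q$ and
$$
  b=\tfrac12\left(1+\cot\tfrac\pi p\cot\tfrac\pi q\right).
$$
The middle inner product $\sqrt b$ need not lie in $F$, but the group
and the form are defined over $F$ in the basis
$e_1,e_2,\sqrt b\,e_3,\sqrt b\,e_4$. This change of basis multiplies
the determinant by the norm $b^2$. Formula~\eqref{eq:path} gives
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
(p,q)&(2,4)&(4,4)&(3,6)&(2,6)&(3,3)&(6,6)\\ \hline
\delta&\frac18&\frac34&1&\frac12&\frac29&2
\end{array}
$$
and
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
(p,q)&(2,5)&(2,8)&(2,12)&(3,4)&(3,12)\\ \hline
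\delta&\frac{\sqrt5\,\varphi^2}{20}&\frac{\sqrt2(1+\sqrt2)^2}{8}&
\frac{5+3\sqrt3}{4}&\frac{1+\sqrt3}{6}&\frac{5+3\sqrt3}{3}
\end{array}
$$
Since $2=|1+i|^2$, the values for $(2,4)$ and $(4,4)$ are equivalent
to 1 and 3. The values for $(2,5)$ and $(2,8)$ differ from $\sqrt5$
and $\sqrt2$ by squares in $K$. For $F=\Q(\zeta_{12})$, the numbers
$2$, $3$ and $2+\sqrt3=|1+\zeta_{12}|^2$ are norms, and
$5+3\sqrt3=(1+\sqrt3)(2+\sqrt3)$. So the last three values are all
equivalent to $1+\sqrt3$.

\subsection{Lattices derived from $G_{29}$}

Put $z=\zeta_p$ and $\alpha=1/(z-1)$. The non-zero entries above the
diagonal are $H_{12}=H_{23}=H_{34}=\alpha$ and
$H_{24}=(1+i)\bar z\alpha$. Therefore
$$
  \det H=1-5a_p+a_p^2+2a_p\,{\rm Re}\big((1-i)z\alpha\big).
$$
For $p=4$ we get $\delta=\frac54\equiv1$, since $5=|2+i|^2$. For later
use, we record that
\begin{equation}\label{eq:det29}
  \det H=-\frac{2+\sqrt3}{9}\qquad\text{for }p=3.
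\end{equation}

\subsection{Lattices derived from $G_{30}$}

Formula~\eqref{eq:path} applies with $a=b=a_p$ and $c=\varphi^2a_p$.
For $p=3$ we have $F=\Q(\omega,\sqrt5)$ and $\delta=\sqrt5/9$. For
$p=5$ we have $F=\Q(\zeta_5)$ and $\delta=3\varphi/5\equiv3\varphi$.

\subsection{Lattices derived from $G_{31}$}

In the order $e_2,e_1,e_4,e_3$, the diagram of the basis is a path,
with $a=c=a_p$ and $b=|e^{\pi i/p}-1|^{-2}$. For $p=3$ we have $b=1$
and $\delta=5/9\equiv5$. For $p=5$ we have $b=\varphi^2$ and
$$
  \delta=\varphi^2-\frac{1}{5\varphi^2}=\frac{3\varphi^3}{5}\equiv3\varphi.
$$

\subsection{Lattices derived from $G_{33},\dots,G_{37}$}

For $G_{33}$ and $G_{36}$, the dimension $n$ is even and only the
field matters. For $G_{34}$, the non-zero entries above the diagonal
are $H_{j,j+1}=\alpha=1/(\omega-1)$ for $1\leq j\leq5$, and
$H_{24}=\bar\alpha$. Since $\alpha^3$ is purely imaginary, the
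triangle in the diagram contributes nothing to the determinant, and
$$
  \det H=1-6a_3+7a_3^2-a_3^3=-\tfrac{7}{27}.
$$
The diagrams of $G_{35}$ and $G_{37}$ are the trees $E_6$ and $E_8$,
with respective determinants
$$
  1-5a_p+5a_p^2-a_p^3,\qquad 1-7a_p+14a_p^2-8a_p^3+a_p^4.
$$
This gives $\delta=\frac4{27}$ for $\CHL(G_{35},3)$, $\delta=\frac38$
for $\CHL(G_{35},4)$, and $\delta=\frac5{81}$ for $\CHL(G_{37},3)$.
Since $3=|1-\omega|^2$ and $7=|2-\omega|^2$, we have $\delta\equiv1$
for both $\CHL(G_{34},3)$ and $\CHL(G_{35},3)$.

\subsection{The proof of Theorem~\ref{thm:classes}}

The lattice $\CHL(G_{29},3)$ is the only non-arithmetic one among the
23, and it is not commensurable to a Deligne-Mostow lattice,
by~\cite{deraux} or by Theorem~\ref{thm:max}.

For the other lattices, the above computations give the column
$\delta$ of Table~\ref{tab:classes}. By
Proposition~\ref{prop:criterion}, lattices in the same row are
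commensurable. Now
\begin{equation}\label{eq:inert}
\text{$3$ remains prime in $\Q(i)$ and in $\Q(\zeta_5)$,\qquad
$2$ and $5$ remain prime in $\Q(\omega)$.}
\end{equation}
The parity of the valuation of $\delta$ at these primes separates any
two rows with the same $n$ and the same $F$. So there are 16 classes.

The weights in the last column of the table satisfy the integrality
condition of section~\ref{sec:dm}. They define arithmetic lattices
with the required $n$ and $F$. For the seven of them with $n$ odd, the
products in Proposition~\ref{prop:dmdet} are, from top to bottom,
$$
  16,\quad 27,\quad 18,\quad \sqrt5\,\varphi^4,\quad
  \sqrt2(2+\sqrt2)^2,\quad 1+\sqrt3,\quad 9.
$$
Each is equivalent to the value of $\delta$ in its row. So nine
classes contain a Deligne-Mostow lattice.

Suppose that one of the six remaining arithmetic classes contains
$\Gamma_\mu$. Then $F=\Q(\zeta_d)$, which excludes
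$F=\Q(\omega,\sqrt5)$. For $F=\Q(i)$, $\Q(\omega)$, $\Q(\zeta_5)$, the
integer $d$ divides $4$, $6$, $10$ respectively. By
Proposition~\ref{prop:dmdet} and~\eqref{eq:inert}, the valuation of
$\delta$ at $3$, $5$, $3$ respectively must then be even. In each of
the five classes it is odd, a contradiction. \qed

\section{The proof of Theorem~\ref{thm:max}}\label{sec:max}

In this section $F=\Q(\zeta_{12})$ and $\Oc=\Z[\zeta_{12}]$. We let
$\Gamma$ be one of the two lattices of Theorem~\ref{thm:max}, and we
put $\Gamma'=\Comm(\Gamma)$. By Margulis' theorem, $\Gamma'$ is a
lattice that contains $\Gamma$ with finite index.

\subsection{Integrality of the commensurator}

The group $\Gamma$ is the projective image of the linear group
$\widehat\Gamma$ generated by four complex reflections
$$
  R_j(x)=x+\ell_j(x)e_j,\qquad j=1,\dots,4.
$$
Here $e_1,\dots,e_4$ is the standard basis of $\C^4$, and the linear
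form $\ell_j$ is the $j$-th row of a matrix $A$. For $\CHL(G_{29},3)$,
section~5.2 of~\cite{deraux} gives
\begin{equation}\label{eq:A29}
A=\begin{pmatrix}
\omega-1&1&0&0\\
-\omega&\omega-1&1&(1+i)\omega^2\\
0&-\omega&\omega-1&1\\
0&-(1-i)\omega^2&-\omega&\omega-1
\end{pmatrix},
\end{equation}
and all the $e_j$ have norm one. We have $A=(\omega-1)H$,
so~\eqref{eq:det29} gives $\det A=-\omega^2(2+\sqrt3)$.

The group $\CHL(B_4,3,4)$ is determined by the multipliers
$\omega,i,i,i$ and by its diagram, which is a path with braid lengths
$4,3,3$ (section~6.2 of~\cite{deraux}). These braid lengths amount to
$A_{12}A_{21}=-(\omega+i)$ and $A_{23}A_{32}=A_{34}A_{43}=-i$. After
scaling the polar vectors, we may take
\begin{equation}\label{eq:ADM}
A=\begin{pmatrix}
\omega-1&1&0&0\\
-(\omega+i)&i-1&1&0\\
0&-i&i-1&1\\
0&0&-i&i-1
\end{pmatrix},
\end{equation}
with $e_2,e_3,e_4$ of norm one. Here $\det A=-i(\omega+i)$. The number
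$\omega+i$ is a unit, since $|\omega+i|^2=2+\sqrt3$.

Thus in both cases $A\in GL(4,\Oc)$, and the entries of $A$ just above
and just below the diagonal are units.

\begin{prop}\label{prop:order}
The $\Oc$-span of $\widehat\Gamma$ is the full matrix ring $M_4(\Oc)$.
\end{prop}

\begin{proof}
The span is a ring. It contains the matrices $R_j-Id=e_j\ell_j$, and
$(e_j\ell_k)(e_m\ell_m)=A_{km}\,e_j\ell_m$. Taking $m=k\pm1$
repeatedly, we see that it contains $e_j\ell_k$ for all $j$ and $k$.
Since $A\in GL(4,\Oc)$, these sixteen matrices form a basis of
$M_4(\Oc)$.
\end{proof}

\begin{prop}\label{prop:integral}
Every unipotent matrix that represents an element of $\Gamma'$ has
entries in $\Oc$.
\end{prop}

\begin{proof}
Let $g\in\Gamma'$ and $\sigma\in\Aut(\C/F)$. Then $g^{-1}\sigma(g)$
centralizes $\Gamma\cap g^{-1}\Gamma g$, which is Zariski dense in
$PGL(4,\C)$. So $\sigma(g)=g$, and $\Gamma'\subset PGL(4,F)$.

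Let $\widetilde\Gamma$ be the group of all matrices that represent an
element of $\Gamma'$ and whose determinant is a twelfth root of unity.
These matrices have algebraic entries, and $\widehat\Gamma$ has finite
index in $\widetilde\Gamma$. Hence $\widetilde\Gamma\subset GL(4,E)$
for some number field $E\supset F$.

Put $L=\Oc_E^4$ and $L'=\sum_{g\in\widetilde\Gamma}gL$. The sum has
only finitely many distinct terms, so $L'$ is a finitely generated
$\Oc_E$-module, and it is invariant under $\widetilde\Gamma$. By
Proposition~\ref{prop:order} it is stable under $M_4(\Oc_E)$, so
$L'=\mathfrak aL$ for a fractional ideal $\mathfrak a$ of $E$.
Therefore $\widetilde\Gamma$ preserves $L=\mathfrak a^{-1}L'$.

A unipotent matrix as in the statement has determinant one, so it lies
in $\widetilde\Gamma$ and its entries are algebraic integers. It is a
scalar multiple of a matrix over $F$ and its trace is 4, so its
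entries lie in $F$.
\end{proof}

\subsection{Cusps and the Heisenberg group}\label{sec:heis}

Let $v$ be a null vector, and give $W=v^\perp/\C v$ its positive
definite Hermitian form. A unitary map $g$ with $gv=v$ induces a map
$B(g)\in U(W)$, its \emph{linear part}. The maps with trivial linear
part are unipotent, and they form the Heisenberg group $N$. For
$g\in N$, there is a unique $\xi(g)\in W$ such that
\begin{equation}\label{eq:xi}
  g(x)=x+\langle x,v\rangle\,\xi(g)\pmod{\C v}\qquad\text{for all }x.
\end{equation}
The map $\xi:N\to W$ is a homomorphism, and
$\xi(hgh^{-1})=B(h)\xi(g)$ for every unitary $h$ that fixes $v$. The
kernel of $\xi$ consists of the vertical translations
$$
  Z_c(x)=x+c\langle x,v\rangle v,\qquad c\in i\R.
$$
For $g,h\in N$ we have
\begin{equation}\label{eq:comm}
  ghg^{-1}h^{-1}=Z_c,\qquad
  c=\langle\xi(g),\xi(h)\rangle-\langle\xi(h),\xi(g)\rangle.
\end{equation}
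Finally, let $a\in v^\perp$ have norm one. By~\eqref{eq:refl}, the
difference $R_{a,z}(x)-R_{a-v,z}(x)$ equals $(z-1)\langle x,v\rangle a$
modulo $\C v$. So the quotient of these two reflections lies in $N$,
and
\begin{equation}\label{eq:parallel}
  \xi\big(R_{a,z}R_{a-v,z}^{-1}\big)=(z-1)a.
\end{equation}

\subsection{The cusps of the two lattices}\label{sec:cusps}

Each of the two quotients has a single cusp, see sections~6.2 and~6.3
of~\cite{deraux}. We describe the two cusps with the same notation.

For $\CHL(G_{29},3)$, let $P=\langle R_1,R_2,R_4\rangle$ and
$$
  p=3,\quad z=\omega,\quad a=e_1,\quad b=e_2,\quad
  v=e_1-(\omega-1)e_2-(1-i)\omega^2e_4.
$$
From~\eqref{eq:A29} we get $\ell_1(v)=\ell_2(v)=\ell_4(v)=0$. We also
get $R_4^{-1}e_2=e_2+(1-i)\omega e_4$, and hence
$a-v=\omega R_2R_4^{-1}e_2$.

For $\CHL(B_4,3,4)$, let $P=\langle R_2,R_3,R_4\rangle$ and
$$
  p=4,\quad z=i,\quad a=e_2,\quad b=e_3,\quad v=e_2-(i-1)e_3-ie_4.
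$$
From~\eqref{eq:ADM} we get $\ell_2(v)=\ell_3(v)=\ell_4(v)=0$ and
$a-v=iR_3^2e_4$.

In both cases $v$ is a null vector fixed by $P$, and $v^\perp$ is
spanned by the polar vectors of the three generators of $P$. These
generators have multiplier $z$, so
$\ell_j=(z-1)\langle\,\cdot\,,e_j\rangle$ for the corresponding
indices $j$. In particular $\langle b,a\rangle=1/(z-1)$. The above
formulas for $a-v$ show that $R_{a-v,z}\in P$.

Since $A\in GL(4,\Oc)$, there is a vector $x_0\in\Oc^4$ on which the
form $\ell_j$ with $e_j=a$ takes the value 1, and the other three
forms vanish. The coefficient of $a$ in $v$ is 1, so
\begin{equation}\label{eq:x0}
  \langle x_0,v\rangle=\frac1{z-1}.
\end{equation}

We use the same letter for a vector of $v^\perp$ and for its image in
$W$. Put
$$
  M=\Z[z]\,a\oplus\Z[z]\,b\subset W.
$$
This is a discrete subgroup of rank four, and we write $\Q M$ for its
rational span. Let $W_\Oc$ be the image of $\Oc^4\cap v^\perp$ in $W$.

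\begin{prop}\label{prop:contains}
The group $\xi(P\cap N)$ contains $(z-1)M$, and $P$ contains the
vertical translation $Z_{z-\bar z}$.
\end{prop}

\begin{proof}
By~\eqref{eq:parallel}, the group $\xi(P\cap N)$ contains $(z-1)a$. It
is invariant under $B(P)$. The first claim follows, because
$$
  R_{a,z}(a)=za,\qquad R_{b,z}(a)-a=-zb,\qquad R_{b,z}(b)=zb.
$$
The second claim follows from~\eqref{eq:comm}, because
$\langle(z-1)b,(z-1)a\rangle=\bar z-1$.
\end{proof}

\begin{prop}\label{prop:saturated}
We have $W_\Oc\cap\Q M=M$.
\end{prop}

\begin{proof}
Let $x,y\in\Q(z)$ be such that $xa+yb\in W_\Oc$. We must show that
$x,y\in\Z[z]$.

For $\CHL(B_4,3,4)$, the coefficient of $e_4$ in $v$ is a unit. So
$a,b$ is an $\Oc$-basis of $W_\Oc$, and $x,y\in\Oc\cap\Q(i)=\Z[i]$.

For $\CHL(G_{29},3)$, the vectors $e_2,e_4$ form an $\Oc$-basis of
$W_\Oc$, and in $W$ we have
$$
  xa+yb=\big((\omega-1)x+y\big)e_2+(1-i)\omega^2x\,e_4.
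$$
Thus $(1-i)x\in\Oc$, and squaring gives $2x^2\in\Z[\omega]$. Since 2
is prime in $\Z[\omega]$, this forces $x\in\Z[\omega]$. The
coefficient of $e_2$ then shows that $y\in\Z[\omega]$.
\end{proof}

\begin{prop}\label{prop:linear}
Every element of $U(W)$ that preserves $M$ belongs to $B(P)$.
\end{prop}

\begin{proof}
The group $B(P)$ has order $24p$. Indeed, it is the Shephard-Todd
group $G_5$, of order 72, for $\CHL(G_{29},3)$, and it is $G_8$, of
order 96, for $\CHL(B_4,3,4)$ (sections~6.2 and~6.3 of~\cite{deraux}).

We check that $B(P)$ preserves $M$. This is clear for $R_{a,z}$ and
$R_{b,z}$. The third generator is $R_4$ in both cases, and it fixes
$a$. In $W$, the vector $R_4b-b$ equals $(\omega-1)b-a$ in the first
case and $(i-1)b-a$ in the second.

It remains to show that the stabilizer of $M$ in $U(W)$ has order at
most $24p$. For $x,y\in\Z[z]$ we have
$$
  \|xa+yb\|^2=\frac{|(z-1)x+y|^2+(|z-1|^2-1)|y|^2}{|z-1|^2}.
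$$
Each unit of $\Z[z]$ is congruent to exactly $p$ units modulo $z-1$.
For $z=\omega$, there are therefore 6 vectors of norm one with $y=0$
and 18 with $|y|=1$. For $z=i$, there are 4 with $y=0$, 16 with
$|y|=1$ and 4 with $|y|^2=2$. Larger values of $|y|$ are impossible,
so the orbit of $a$ has at most 24 elements.

An isometry of $M$ that fixes $a$ sends $b$ to a vector $xa+yb$ with
the same norm and the same inner product with $a$. This means that
$(z-1)x+y=1$ and $|y|=1$, which leaves $p$ possibilities.
\end{proof}

\subsection{Maximality}

Let $P'$ be the stabilizer in $\Gamma'$ of the ideal point $\C v$. It
is discrete and contains parabolic elements, so it contains no
loxodromic element. Hence each element of $P'$ has a unique unitary
representative that fixes $v$, and we identify $P'$ with the group of
these representatives. Clearly $P\subset P'$.

\begin{prop}\label{prop:samecusp}
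We have $P'=P$.
\end{prop}

\begin{proof}
Choose elements of $P\cap N$ whose images under $\xi$ form a
$\Z$-basis of $(z-1)M$. Together with $Z_{z-\bar z}$, they generate a
cocompact subgroup of $N$, which must have finite index in the
discrete group $P'\cap N$. It follows that $\xi(P'\cap N)\subset\Q M$.
By discreteness again, every vertical translation in $P'$ is of the
form $Z_{t(z-\bar z)}$ with $t\in\Q$. By
Proposition~\ref{prop:integral}, all elements of $P'\cap N$ have
entries in $\Oc$.

We first consider a vertical translation $Z_{t(z-\bar z)}\in P'$.
By~\eqref{eq:x0},
$$
  Z_{t(z-\bar z)}(x_0)-x_0=t\,\bar z(z+1)\,v.
$$
This vector lies in $\Oc^4$, and one coordinate of $v$ is equal to 1,
so $t(z+1)$ is an algebraic integer. Since $|z+1|^2$ is 1 or 2, we get
$t\in\Z$. By Proposition~\ref{prop:contains}, the translation belongs
to $P$.

Next, let $g\in P'\cap N$. The vector $g(x_0)-x_0$ lies in
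$\Oc^4\cap v^\perp$, and by~\eqref{eq:xi} and~\eqref{eq:x0} its image
in $W$ is $\xi(g)/(z-1)$. So Proposition~\ref{prop:saturated} gives
$\xi(g)\in(z-1)M$. By Proposition~\ref{prop:contains}, there is an
$h\in P\cap N$ with $\xi(h)=\xi(g)$. Then $gh^{-1}$ is a vertical
translation in $P'$, so $g\in P$. We have shown that
$$
  P'\cap N=P\cap N,\qquad \xi(P'\cap N)=(z-1)M.
$$

Finally, let $g\in P'$ be arbitrary. It normalizes $P'\cap N$, so
$B(g)$ preserves $M$. By Proposition~\ref{prop:linear}, there is an
$h\in P$ with $B(h)=B(g)$. Then $gh^{-1}\in P'\cap N\subset P$, so
$g\in P$.
\end{proof}

We can now prove Theorem~\ref{thm:max}. Since $\Gamma$ has finite
index in $\Gamma'$, the two groups have the same set of parabolic
fixed points. The group $\Gamma$ acts transitively on that set,
because its quotient has one cusp. So every element of $\Gamma'$ is
the product of an element of $\Gamma$ and an element of $P'$, and
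Proposition~\ref{prop:samecusp} gives $\Gamma'=\Gamma$. \qed

\section{The proof of Theorem~\ref{thm:subballs}}\label{sec:subballs}

\subsection{Lattices that occur}

By Theorem~\ref{thm:classes}, there are six lattices to consider. The
weights
$$
  (1^8)/4,\qquad (2,3^6)/10,\qquad (1^{12})/6,
$$
where exponents denote repetitions, define arithmetic Deligne-Mostow
lattices of dimensions 4 or more: their dimensions are $5$, $4$, $9$,
and their fields are $\Q(i)$, $\Q(\zeta_5)$, $\Q(\omega)$. By
Proposition~\ref{prop:embed}, the lattice $\CHL(G_{28},4,4)$ occurs in
the first, $\CHL(G_{30},5)$ and $\CHL(G_{31},5)$ occur in the second,
and $\CHL(G_{31},3)$ and $\CHL(G_{37},3)$ occur in the third.

For $\CHL(G_{30},3)$ we use restriction of scalars, as in the
classical embedding of $W(H_4)$ into $W(E_8)$. Let $H$ be its form,
defined over $F=\Q(\omega,\sqrt5)$. Regard $F^4$ as a vector space of
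dimension eight over $\Q(\omega)$, with the Hermitian form
${\rm Tr}_{F/\Q(\omega)}H$. Over $\C$, this form is the orthogonal sum
of $H$ and of its positive definite Galois conjugate, so it has
signature $(7,1)$. By Proposition~\ref{prop:embed}, it embeds into the
form for the weights $(1^{12})/6$. Therefore a finite index subgroup
of $U(H,\Oc_F)$ maps into that Deligne-Mostow lattice. It preserves
the summand of signature $(3,1)$, and acts on the corresponding copy
of $H^3_\C$ as a lattice commensurable to $\CHL(G_{30},3)$. The full
stabilizer of this copy acts discretely on it, and so it acts as a
lattice in the same class.

\subsection{Lattices that do not occur}

Suppose that $\Gamma=\CHL(G_{35},4)$ or $\CHL(G_{29},3)$ occurs in a
Deligne-Mostow lattice $\Gamma_\mu\subset PU(m,1)$. By
Theorem~\ref{thm:classes} we have $m>n$. So $\Gamma_\mu$ is
arithmetic, with an admissible form $H_\mu$ over $F=\Q(\zeta_d)$.
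There are a subspace $V\subset\C^{m+1}$ of signature $(n,1)$ and a
group $\Lambda\subset U(H_\mu,\Oc_F)$ preserving $V$, whose image in
$PU(V)$ is conjugate to a finite index subgroup of $\Gamma$. In
particular, $\Lambda$ acts irreducibly on $V$.

For $\sigma\in\Aut(\C/F)$, the subspace $\sigma(V)$ is also invariant
under $\Lambda$. Hence
\begin{equation}\label{eq:dichotomy}
  \sigma(V)=V\qquad\text{or}\qquad \sigma(V)\cap V=0.
\end{equation}

Assume first that $\Gamma=\CHL(G_{35},4)$. Then $m\geq6$, so
$F=\Q(\omega)$ and $m+1\leq10$. Since $\dim V=6$, the second case
of~\eqref{eq:dichotomy} is impossible, and $V$ is defined over
$\Q(\omega)$. So $\Gamma$ is commensurable to the lattice of a form
over $\Q(\omega)$. Its field is $\Q(i)$, and this contradicts
Proposition~\ref{prop:criterion}.

Assume now that $\Gamma=\CHL(G_{29},3)$. For $g\in\Lambda$, put
$\tau(g)=\tr(g|_V)\,\tr(g^{-1}|_V)$. These numbers generate the
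adjoint trace field, which is a commensurability invariant and equals
$\Q(\sqrt3)$ by~\cite{deraux}. Choose $\sigma\in\Aut(\C)$ with
$\sigma(\sqrt3)=-\sqrt3$, so that $\sigma\circ\tau\neq\tau$.

The function $\sigma\circ\tau$ is unbounded. Indeed, let $Id+X$ and
$Id+Y$ be non-trivial vertical translations in $\Gamma$ with distinct
fixed points. Then $s=\tr(XY)$ is real and non-zero. The function
$\tau$ takes the value $(4+k^2s)^2$ on elements that act projectively
as $(Id+X)^k(Id+Y)^k$, and $\Lambda$ contains such elements for
infinitely many $k$.

If $\sigma$ acts non-trivially on $F\cap\R$, then $\sigma(\Lambda)$
preserves a definite form. So $\sigma\circ\tau$ is bounded, a
contradiction. Otherwise, after composing $\sigma$ with complex
conjugation if necessary, we may assume that $\sigma\in\Aut(\C/F)$.
Then $\sigma\circ\tau$ is the analogue of $\tau$ for the action of
$\Lambda$ on $\sigma(V)$. The first case of~\eqref{eq:dichotomy} would
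give $\sigma\circ\tau=\tau$. In the second case, $\sigma(V)$ embeds
equivariantly into $\C^{m+1}/V\simeq V^\perp$, where the form is
definite, so $\sigma\circ\tau$ would be bounded. Both cases are
impossible. \qed

\appendix
\section{The commensurability classes}

Table~\ref{tab:classes} has one row for each class. The invariant
$\delta$ is given modulo norms from $F$, for the arithmetic classes
with $n$ odd. The last column gives the weights of one Deligne-Mostow
lattice in the class, when there is one.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|c|}
\hline
$n$&$F$&$\delta$&CHL lattices&Deligne-Mostow\\
\hline
3&$\Q(i)$&$1$&$\CHL(G_{28},2,4)$, $\CHL(G_{29},4)$&$(1^4,2^2)/4$\\
3&$\Q(i)$&$3$&$\CHL(G_{28},4,4)$&none\\
3&$\Q(\omega)$&$1$&$\CHL(G_{28},3,6)$&$(1^6)/3$\\
3&$\Q(\omega)$&$2$&$\CHL(G_{28},2,6)$, $\CHL(G_{28},3,3)$, $\CHL(G_{28},6,6)$&$(1,2^4,3)/6$\\
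3&$\Q(\omega)$&$5$&$\CHL(G_{31},3)$&none\\
3&$\Q(\zeta_5)$&$\sqrt5$&$\CHL(G_{28},2,5)$&$(2,3^4,6)/10$\\
3&$\Q(\zeta_5)$&$3\varphi$&$\CHL(G_{30},5)$, $\CHL(G_{31},5)$&none\\
3&$\Q(\zeta_8)$&$\sqrt2$&$\CHL(G_{28},2,8)$&$(1,3^5)/8$\\
3&$\Q(\zeta_{12})$&$1+\sqrt3$&$\CHL(G_{28},2,12)$, $\CHL(G_{28},3,4)$, $\CHL(G_{28},3,12)$&$(2^4,7,9)/12$\\
3&$\Q(\omega,\sqrt5)$&$\sqrt5$&$\CHL(G_{30},3)$&none\\
3&$\Q(\zeta_{12})$&&$\CHL(G_{29},3)$ (non-arithmetic)&none\\
\hline
4&$\Q(\omega)$&&$\CHL(G_{33},3)$&$(1^2,2^5)/6$\\
\hline
5&$\Q(\omega)$&$1$&$\CHL(G_{34},3)$, $\CHL(G_{35},3)$&$(1^4,2^4)/6$\\
5&$\Q(i)$&$3$&$\CHL(G_{35},4)$&none\\
\hline
6&$\Q(\omega)$&&$\CHL(G_{36},3)$&$(1^6,2^3)/6$\\
\hline
7&$\Q(\omega)$&$5$&$\CHL(G_{37},3)$&none\\
\hline
\end{tabular}
\medskip
\caption{Commensurability classes of the exceptional CHL lattices for
$n\geq3$. Exponents in the last column denote repeated weights.}
\label{tab:classes}
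\end{table}

\begin{thebibliography}{99}

\bibitem{chl} W.~Couwenberg, G.~Heckman and E.~Looijenga,
\emph{Geometric structures on the complement of a projective
arrangement}, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem{dm} P.~Deligne and G.~D.~Mostow, \emph{Monodromy of
hypergeometric functions and non-lattice integral monodromy}, Publ.
Math. IH\'ES 63 (1986), 5--89.

\bibitem{deraux} M.~Deraux, \emph{A new non-arithmetic lattice in
$PU(3,1)$}, arXiv:1710.04463.

\bibitem{derauxvol} M.~Deraux, \emph{Volumes of 3-ball quotients as
intersection numbers}, arXiv:1803.05328.

\bibitem{dpp2} M.~Deraux, J.~R.~Parker and J.~Paupert, \emph{New
non-arithmetic complex hyperbolic lattices II}, arXiv:1611.00330.

\bibitem{margulis} G.~A.~Margulis, \emph{Discrete subgroups of
semisimple Lie groups}, Springer, 1991.

\bibitem{mostow86} G.~D.~Mostow, \emph{Generalized Picard lattices
arising from half-integral conditions}, Publ. Math. IH\'ES 63 (1986),
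91--106.

\bibitem{mostow88} G.~D.~Mostow, \emph{On discontinuous action of
monodromy groups on the complex $n$-ball}, J. Amer. Math. Soc. 1
(1988), 555--586.

\bibitem{pr} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and
number theory}, Academic Press, 1994.

\bibitem{scharlau} W.~Scharlau, \emph{Quadratic and Hermitian forms},
Springer, 1985.

\bibitem{yu} C.~Yu, \emph{A nonarithmetic lattice from a mirror in the
Couwenberg-Heckman-Looijenga construction}, arXiv:2611.00270.

\bibitem{yz} C.~Yu and Z.~Zheng, \emph{Commensurability among
Deligne-Mostow monodromy groups}, arXiv:2411.09682.

\bibitem{yzhong} C.~Yu and Y.~Zhong, \emph{Commensurability relations
between Deligne-Mostow-Thurston and Ghazouani-Pirio monodromy groups},
arXiv:2609.11482.

\end{thebibliography}

\end{document}
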